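\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\M{\mathcal{M}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\let\emptyset\varnothing

\begin{document}

\title{The multiplication table problem for triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C35; Secondary 05D40, 11N25}

\begin{abstract}
The \emph{size} of a graph is its number of edges. In 2014, Narayanan, Sahasrabudhe and Tomon conjectured that no bipartite graph with $m=n^2$ edges has fewer distinct sizes of induced subgraphs than $K_{n,n}$, and they proved a lower bound of order $m/(\log m)^{12}$. We determine the order of magnitude of the minimum. Every bipartite graph with $m$ edges, and indeed every triangle-free graph with $m$ edges, has induced subgraphs of
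\[\Omega\bigl(m/((\log m)^{\delta}(\log\log m)^{3/2})\bigr)\]
distinct sizes, where $\delta=0.086\ldots$ is the multiplication table constant. This proves the conjecture up to a constant factor. We also characterise the graphs that attain this order, and show that the number of sizes is linear in $m$ unless the graph is within $O((\log m)^3)$ edges of being complete bipartite.
\end{abstract}

\maketitle

\section{Introduction}

The multiplication table problem of Erd\H{o}s~\cite{Er55,Er60} asks how many different integers appear in the $n\times n$ multiplication table; the order of magnitude was found by Ford~\cite{Ford}. In graph theory, a long line of work shows that graphs without large homogeneous pieces have induced subgraphs of many different sizes; see, for instance,~\cite{KS,KSSS}. The two subjects meet in the complete bipartite graph, whose induced subgraph sizes form a multiplication table. Narayanan, Sahasrabudhe and Tomon~\cite{NST} asked whether any other bipartite graph can have fewer sizes, and this is the question that we take up.

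We first fix some notation. We write $[n]=\{1,\dots,n\}$, and $[a]\cdot[b]$ for the set of products $uv$ with $u\in[a]$ and $v\in[b]$. Given a graph $G=(V,E)$ and a set $U\subset V$, let $e(U)$ be the number of edges inside $U$, and let $d_U(y)$ be the number of neighbours of a vertex $y$ in $U$. Logarithms are natural. Both $f\ll g$ and $g\gg f$ mean $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$; implied constants are absolute unless a subscript indicates otherwise.

The \emph{multiplication table} of a graph $G$ is the set
\[\M(G)=\{e(U):U\subset V\},\]
so that $\M(K_{a,b})=\{0\}\cup[a]\cdot[b]$. Put
\[\rho(x)=\frac{1}{(\log(x+3))^{\delta}(\log\log(x+3))^{3/2}},\quad\text{where }\delta=1-\frac{1+\log\log2}{\log2}=0.086\ldots.\]
The function $\rho$ is decreasing, and Ford's theorem gives $|\M(K_{n,n})|\asymp n^2\rho(n^2)$. The following conjecture was made in~\cite{NST}.

\begin{conjecture}\label{conj}
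If $G$ is a bipartite graph with $n^2$ edges, then $|\M(G)|\ge|\M(K_{n,n})|$.
\end{conjecture}

Narayanan, Sahasrabudhe and Tomon proved that $|\M(G)|\gg m/(\log m)^{12}$ for every bipartite graph $G$ with $m$ edges, and remarked that their method was unlikely to reach even $m/\log m$. As far as we know, this has remained the best general bound. Baksys and Chen~\cite{BC} obtained a linear bound for balanced bipartite Ramsey graphs. Long and Ploscaru~\cite{LP} showed that bipartite Ramsey graphs have every size up to a constant multiple of $m$, and drew attention again to the gap between the exponents $12$ and $\delta$. Our main result closes this gap.

\begin{theorem}\label{thm:order}
Every triangle-free graph $G$ with $m$ edges satisfies $|\M(G)|\gg m\rho(m)$. In particular, if $m=n^2$, then $|\M(G)|\gg|\M(K_{n,n})|$.
\end{theorem}

The graph $K_{n,n}$ shows that Theorem~\ref{thm:order} is sharp up to the implied constant. Some restriction on $G$ is needed, since $K_n$ has only $n$ sizes. The triangle-free case is not a formal consequence of the bipartite case, because every induced bipartite subgraph of a triangle-free graph may contain only a vanishing proportion of its edges~\cite{KLST}. We stress that we do not prove Conjecture~\ref{conj} in its exact form, with constant $1$. For large $n$, we reduce that form to two inequalities between rectangular multiplication tables; see Section~\ref{sec:conc}.

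It is natural to ask next which graphs have few sizes. Let us say that $G$ is \emph{$t$-close to $K_{a,b}$} if there are disjoint sets $X,Y\subset V$ with $|X|=a$ and $|Y|=b$ such that $E$ differs in at most $t$ pairs from the set of all pairs between $X$ and $Y$. It turns out that only very small perturbations of complete bipartite graphs have a sublinear number of sizes.

\begin{theorem}\label{thm:stab}
There are absolute constants $c,C>0$ such that every triangle-free graph $G$ with $m$ edges and $|\M(G)|\le cm$ is $C(\log m)^3$-close to a complete bipartite graph.
\end{theorem}

Some power of $\log m$ is necessary here, since the disjoint union of $K_{n,n}$ and a matching of size $O((\log n)^{\delta})$ has $o(n^2)$ sizes. For graphs attaining the order in Theorem~\ref{thm:order}, we obtain a complete description.

\begin{theorem}\label{thm:ext}
For every $\lambda>0$ there is a $C>0$ such that, if $m$ is sufficiently large, then every triangle-free graph $G$ with $m$ edges and $|\M(G)|\le\lambda m\rho(m)$ is $C$-close to $K_{a,b}$ for some $a,b\ge m^{1/C}$. Conversely, every graph $G$ with $m$ edges that is $C$-close to such a $K_{a,b}$ satisfies $|\M(G)|\ll_C m\rho(m)$.
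\end{theorem}

The deletion step in our proof adapts an idea of Kittipassorn and Narayanan~\cite[Lemma~2.1]{KN}, who studied the numbers of colours seen on infinite complete subhypergraphs. They set aside a homogeneous set, delete a vertex from what remains, and control the loss by double counting; repeating this shows that the attained values have no large gaps. We also set aside a homogeneous set, namely part of a largest neighbourhood, but we use it to fill in a constant proportion of a gap. This is possible only at some stages of the deletion process, and the double counting shows that these stages account for a constant proportion of the edges.

The proofs of Theorems~\ref{thm:order},~\ref{thm:stab} and~\ref{thm:ext} occupy Section~\ref{sec:proofs}. In Section~\ref{sec:conc}, we explain what is left of Conjecture~\ref{conj} and raise one further problem.

\section{Proofs of the main results}\label{sec:proofs}

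All three theorems rest on the following dichotomy.

\begin{lemma}\label{lem:main}
There is an absolute constant $c_0>0$ such that every triangle-free graph $G$ with $m\ge1$ edges either satisfies $|\M(G)|\ge c_0m$ or contains a complete bipartite subgraph with at least $c_0m$ edges.
\end{lemma}

\begin{proof}
Let $\Delta$ be the maximum degree of $G$. Deleting the vertices one at a time shows that $|\M(G)|\ge m/\Delta$, and $G$ contains the star $K_{1,\Delta}$. We may therefore assume that
\[128\le\Delta\le m/10^6.\]
Take a vertex of degree $\Delta$, and let $I$ consist of the $n=\lfloor\Delta/2\rfloor$ of its neighbours that have the smallest degrees. The whole neighbourhood is independent, so $I$ is independent and meets at most $m/2$ edges. Thus $W=V\setminus I$ satisfies $e(W)\ge m/2$. Note that $n\ge\Delta/3$, and that every vertex of $I$ has a nonempty neighbourhood contained in $W$.

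Suppose first that there is a set $J\subset I$ of more than $n/2$ vertices which all have the same neighbourhood $N$; in particular, $|J|\ge\Delta/6$. If $|N|\Delta\ge m/4$, then $J$ and $N$ span a complete bipartite graph with at least $m/24$ edges. Otherwise, $e(W\setminus N)\ge m/4$. Fix $x\in N$, and delete the vertices of $W\setminus N$ from $(W\setminus N)\cup\{x\}$ one at a time. The size falls to $0$ in steps of at most $\Delta$, so it visits the interval $[i\Delta,(i+1)\Delta)$ for each integer $0\le i\le m/(4\Delta)$. At any stage, adding $j$ vertices of $J$ adds exactly $j$ edges. Hence each of the intervals $[i\Delta,(i+2)\Delta)$ contains at least $\Delta/6$ elements of $\M(G)$, and $|\M(G)|\ge m/48$.

From now on, we may assume that at least $n^2/2$ ordered pairs of vertices of $I$ have distinct neighbourhoods. Let $W_p$ be the random subset of $W$ that contains each vertex independently with probability $p$.

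\begin{claim}\label{cl:gcd}
There is an absolute constant $K\ge384$ with the following property. Let $N$ and $N'$ be distinct nonempty subsets of $W$, and let $1/3\le p\le2/3$. Then with probability at least $1/4$, no integer $q>K$ divides both $|W_p\cap N|$ and $|W_p\cap N'|$.
\end{claim}

\begin{proof}
Let $s=|N\cup N'|$. If $s\le K$, then the conclusion holds whenever $W_p$ meets $N$, which happens with probability at least $1/3$. So suppose that $s>K$.

Consider a sum of $w\ge1$ independent Bernoulli$(p)$ variables, each taken with a fixed sign. Its distribution is log-concave, hence unimodal, and all its point probabilities are $O(w^{-1/2})$. It therefore lies in any given residue class modulo $q$ with probability at most
\begin{equation}\label{eq:res}
1/q+O(w^{-1/2}).
\end{equation}
Indeed, apart from at most two members of the class, each member has probability at most the average over the block of $q$ consecutive integers that starts at it and runs towards the mode, and these blocks are disjoint.

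Let $R$ be the largest of the sets $N\cap N'$, $N\setminus N'$ and $N'\setminus N$, so that $|R|\ge s/3$. In these three cases respectively, let $Z$ be
\[|W_p\cap N|-|W_p\cap N'|,\qquad|W_p\cap N'|,\qquad|W_p\cap N|.\]
Then $Z$ is determined by $W_p\setminus R$, and it is a signed sum of $w$ Bernoulli variables for some $1\le w\le s$. Conditioning on all but one of these variables shows that $\P(Z\ne0)\ge1/3$. Moreover,
\[\P(q\mid Z,\ Z\ne0)\ll q^{-1/2}\]
for all $q$: this follows from~\eqref{eq:res} if $q\le w$, and the probability is $0$ if $q>w$.

If $q$ divides both $|W_p\cap N|$ and $|W_p\cap N'|$, then $q$ divides $Z$, and $|W_p\cap R|$ lies in a residue class modulo $q$ determined by $W_p\setminus R$. By~\eqref{eq:res}, the probability that $Z\ne0$ and this happens for some $q>K$ is at most
\[\sum_{q>K}\P(q\mid Z,\ Z\ne0)\left(\frac1q+O(s^{-1/2})\right)\ll\sum_{q>K}q^{-3/2}+s^{-1/2}\max_{1\le z\le s}\tau(z)\ll K^{-1/4},\]
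where $\tau(z)\ll z^{1/4}$ is the number of divisors of $z$. For large $K$, this probability is at most $1/12$, and $1/3-1/12=1/4$.
\end{proof}

Put $k=\lfloor n/64\rfloor$, so that $k\ge n/128\ge\Delta/384$. Call a set $U\subset W$ \emph{good} if, for every integer $q>K$, at least $2k$ vertices $y\in I$ have $d_U(y)$ not divisible by $q$.

Consider the number of ordered pairs $(y,y')\in I^2$ for which $d_U(y)$ and $d_U(y')$ have no common divisor greater than $K$. This number is always at most $n^2$, and it is at most $4kn\le n^2/16$ if $U$ is not good. By Claim~\ref{cl:gcd}, its expectation for $U=W_p$ is at least $n^2/8$. It follows that
\begin{equation}\label{eq:good}
\P(W_p\text{ is good})\ge1/16\qquad\text{for }1/3\le p\le2/3.
\end{equation}

For $U\subset W$, let $L_U$ be the set of integers in the interval $(e(U)-\Delta,\,e(U\cup I)]$. The next claim shows that good sets allow us to fill in gaps. Its ingredients are standard in the study of subset sums. Greedy growth of a set of residues is used in both~\cite{NST} and~\cite{LP}, and the passage from residues to integers can be found in the work of Conlon, Fox and Pham~\cite{CFP}.

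\begin{claim}\label{cl:fill}
If $U$ is good, then $|\M(G)\cap L_U|\ge c_1|L_U|$, where $c_1>0$ is an absolute constant.
\end{claim}

\begin{proof}
List the degrees $d_U(y)$, for $y\in I$, as $d_1\ge\dots\ge d_n$, and let $D$ be their sum. As $U$ is good, at least $2k$ of them are positive. Since $I$ is independent, adding any subset sum of $d_1,\dots,d_n$ to $e(U)$ gives an element of $\M(G)\cap L_U$.

Let $S_0$ be the set of subset sums of $d_{k+1},\dots,d_n$, and fix $i\le k$. We show that $S_0$ meets at least $d_i/K$ residue classes modulo $d_i$. Start with $R=\{0\}\subset\mathbb{Z}/d_i\mathbb{Z}$. As long as there is an unused index $j>k$ with $R+d_j\ne R$, replace $R$ by $R\cup(R+d_j)$ and declare $j$ to be used. Every element of $R$ is a residue of an element of $S_0$, and each step enlarges $R$. If there are at least $k$ steps, then $|R|\ge k\ge\Delta/384\ge d_i/K$. If there are fewer, let $q$ be the greatest common divisor of $d_i$ and all the unused $d_j$ with $j>k$. Then $q$ divides all but at most $2k-1$ of $d_1,\dots,d_n$, so $q\le K$. The final set $R$ is invariant under adding $q$, so again $|R|\ge d_i/q\ge d_i/K$.

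Now put $S_i=S_{i-1}\cup(S_{i-1}+d_i)$ for $1\le i\le k$. In each residue class modulo $d_i$ that meets $S_{i-1}$, adding $d_i$ to the largest element of $S_{i-1}$ produces a new element. As $S_0\subset S_{i-1}$, we get $|S_i|\ge|S_{i-1}|+d_i/K$, and hence
\[|\M(G)\cap L_U|\ge|S_k|\ge\frac{d_1+\dots+d_k}{K}\ge\frac{kD}{nK}\ge\frac{D}{128K}.\]
Finally, $|L_U|=D+\Delta\le193D$, because $D\ge2k\ge\Delta/192$.
\end{proof}

We now run the deletion argument.

\begin{claim}\label{cl:delete}
The union $L$ of the sets $L_U$, taken over all good $U$, has at least $m/864$ elements.
\end{claim}

\begin{proof}
Let $w=|W|$, and delete the vertices of $W$ in a uniformly random order, producing sets $W=U_w\supset U_{w-1}\supset\dots\supset U_0=\emptyset$. The integer intervals $(e(U_{j-1}),e(U_j)]$ are pairwise disjoint. Each has length at most $\Delta$, so the $j$th one is contained in $L_{U_j}$. Thus $|L|$ is at least the total number of edges lost at those steps that start from a good set.

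An edge inside $U_j$ is lost by the deletion of exactly two of the $j$ vertices of $U_j$. Given $U_j$, the expected loss at the next step is therefore $2e(U_j)/j$. Let $f(U)=e(U)$ if $U$ is good, and $f(U)=0$ otherwise. Then
\[|L|\ge\sum_{j=1}^{w}\frac2j\,\E f(U_j)\ge\frac{2}{w+1}\sum_{j=0}^{w}\E f(U_j)=2\int_0^1\E f(W_p)\,dp.\]
The last equality holds because $U_j$ is a uniformly random $j$-subset of $W$, and $\int_0^1\binom wjp^j(1-p)^{w-j}\,dp=1/(w+1)$.

Let $1/3\le p\le2/3$. The random variable $e(W_p)$ has mean $p^2e(W)\ge m/18$. Its variance is at most $2\Delta m$, since each edge meets fewer than $2\Delta$ edges, itself included. Using~\eqref{eq:good} and the bound $\Delta\le m/10^6$, we obtain
\[\E f(W_p)\ge\frac{m}{18}\cdot\frac1{16}-\E\bigl|e(W_p)-\E e(W_p)\bigr|\ge\frac m{288}-\sqrt{2\Delta m}\ge\frac m{576}.\]
Integrating over this range of $p$ proves the claim.
\end{proof}

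Choose a minimal family of good sets $U$ whose intervals $L_U$ cover $L$. By minimality, no integer lies in three of these intervals. Claims~\ref{cl:fill} and~\ref{cl:delete} now give
\[2|\M(G)|\ge\sum_U|\M(G)\cap L_U|\ge c_1|L|\ge c_1m/864,\]
where the sum is over the chosen family. This proves the lemma.
\end{proof}

To deduce Theorem~\ref{thm:order}, we need Ford's theorem for rectangular tables. Let $H(x,y,z)$ be the number of positive integers up to $x$ with a divisor in $(y,z]$. Ford~\cite[Corollary~2]{Ford} proved that
\[H(x,y,2y)\asymp x\rho(\min(y,x/y))\qquad\text{for }1\le y\le x/2.\]
For integers $4\le a\le b$, sorting the products $uv$ according to the dyadic range of $u$ gives
\[H\left(\frac{ab}2,\frac a2,a\right)\le\bigl|[a]\cdot[b]\bigr|\le b\sqrt a+\sum_{1\le2^i\le\sqrt a}H\left(\frac{ab}{2^i},\frac a{2^{i+1}},\frac a{2^i}\right).\]
The case $a<4$ being trivial, it follows that
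\begin{equation}\label{eq:ford}
\bigl|[a]\cdot[b]\bigr|\asymp ab\rho(a)\qquad\text{for all }1\le a\le b.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:main}, we may assume that $G$ contains a copy of $K_{a,b}$ with $a\le b$ and $ab\ge c_0m$. This copy is induced, since $G$ is triangle-free. Hence, by~\eqref{eq:ford},
\[|\M(G)|\ge\bigl|[a]\cdot[b]\bigr|\gg ab\rho(a)\ge c_0m\rho(m).\qedhere\]
\end{proof}

For the other two theorems, we show that a graph which contains a large complete bipartite subgraph, but is not almost complete bipartite, has many consecutive translates of a multiplication table among its sizes.

\begin{lemma}\label{lem:shift}
Let $G$ be a triangle-free graph containing $K_{a,b}$, and let $\ell$ be a positive integer with $4\ell^2\le a\le b$. Then one of the following holds.
\begin{enumerate}
\item The graph $G$ is $36\ell^3$-close to $K_{a',b'}$ for some $a'\ge a$ and $b'\ge b$.
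\item There is a $\sigma\in\{-1,1\}$ such that $uv+\sigma j\in\M(G)$ for all integers $2\ell\le u\le a/2$, $2\ell\le v\le b/2$ and $0\le j\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the classes of the copy of $K_{a,b}$, with $|A|=a$. Let $X\supset A$ be the set of vertices adjacent to more than half of $B$, and let $Y\supset B$ be the set of vertices adjacent to more than half of $A$. As $G$ is triangle-free, no vertex has neighbours in both $A$ and $B$, and $X$ and $Y$ are disjoint independent sets.

Let $F$ be the graph of those pairs on which $G$ differs from the complete bipartite graph between $X$ and $Y$. Give an edge of $F$ the sign $-1$ if it joins $X$ to $Y$, and the sign $+1$ otherwise. For every $U\subset V$, the size $e(U)$ equals $|U\cap X||U\cap Y|$ plus the sum of the signs of the edges of $F$ inside $U$. Note that $F$ has no edges inside $X$, inside $Y$, or inside $A\cup B$.

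If $F$ has at most $36\ell^3$ edges, then (1) holds, so suppose that it has more. We shall find sets $P\subset V$, $A'\subset A\setminus P$ and $B'\subset B\setminus P$ such that
\begin{itemize}
\item $P$ induces in $F$ a star or a matching with $\ell$ edges, all of the same sign $\sigma$, and $|P|\le2\ell$;
\item $|A'|\ge a/2$, $|B'|\ge b/2$, and no edge of $F$ joins $P$ to $A'\cup B'$.
\end{itemize}
This implies (2): take a subset of $P$ spanning exactly $j$ edges of $F$, and add vertices of $A'$ and $B'$ until the set has $u$ vertices in $X$ and $v$ vertices in $Y$.

Suppose first that some vertex $x$ has at least $\ell$ $F$-neighbours in $B$. Then $x\notin A\cup Y$. Whether or not $x$ lies in $X$, it has a $G$-neighbour in $B$. So $x$ has no $G$-neighbour in $A$, and hence no $F$-neighbour in $A$. By the definition of $X$, it has at most $b/2$ $F$-neighbours in $B$. We may thus let $P$ consist of $x$ and $\ell$ of its $F$-neighbours in $B$, let $A'=A$, and let $B'$ be the set of vertices of $B$ that are not $F$-neighbours of $x$. The same argument applies with $A$ and $B$ interchanged.

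We may now assume that every vertex has fewer than $\ell$ $F$-neighbours in each of $A$ and $B$. For any set $P$ of at most $2\ell$ vertices, removing $P$ and its $F$-neighbours costs each of $A$ and $B$ at most $2\ell^2\le a/2$ vertices. So it is enough to find $P$.

If some vertex $x$ has $F$-degree at least $3\ell$, then $\ell$ of its $F$-neighbours lie in the same one of the sets $X$, $Y$ and $V\setminus(X\cup Y)$. The edges from $x$ to these vertices have the same sign, and these vertices span no edge of $F$. The latter is clear in the first two cases, and in the third it holds because they are $G$-neighbours of $x$. This gives the required star.

Otherwise, fix a sign carried by more than $18\ell^3$ edges of $F$, and choose edges of this sign greedily. After each choice, discard every edge with an endpoint equal or $F$-adjacent to an endpoint of the chosen edge. At most $6\ell\cdot3\ell=18\ell^2$ edges are discarded each time, so we obtain an induced matching of $F$ with $\ell$ edges.
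\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $c<c_0$ be sufficiently small. By Lemma~\ref{lem:main}, $G$ contains a copy of $K_{a,b}$ with $a\le b$ and $ab\ge c_0m$. Since $cm\ge|\M(G)|\ge b\ge c_0m/a$, we have $a\ge c_0/c$, so $a$ is large. Apply Lemma~\ref{lem:shift} with $\ell=\lceil\log a\rceil$. It suffices to show that alternative (2) forces $|\M(G)|\gg ab$, as this is impossible when $c$ is small.

Consider the integer triples $(u,v,j)$ with $a/4<u\le a/2$, $b/4<v\le b/2$ and $0\le j\le\ell$. There are $\gg ab\ell$ of them, and under (2) each gives an element $uv+\sigma j$ of $\M(G)$. If two triples give the same element, then $|uv-u'v'|\le\ell$.

Fix $u$ and $u'$, and let $g=\gcd(u,u')$. The difference $uv-u'v'$ is a multiple of $g$, so it has at most $2\ell/g+1$ possible values. Each value determines $v$ modulo $u'/g$, which leaves at most $2bg/a+1\le3bg/a$ choices for $(v,v')$. The number of quadruples $(u,v,u',v')$ with $|uv-u'v'|\le\ell$ is therefore at most
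\[\frac{3b}a\sum_{u,u'\le a}\bigl(2\ell+\gcd(u,u')\bigr)\le\frac{3b}a\Bigl(2\ell a^2+\sum_{g\le a}g(a/g)^2\Bigr)\ll ab\ell.\]
Hence $O(ab\ell^2)$ ordered pairs of triples give the same element. By the Cauchy--Schwarz inequality, $|\M(G)|\gg(ab\ell)^2/(ab\ell^2)=ab$.
\end{proof}

For Theorem~\ref{thm:ext}, we need to know that a multiplication table is almost disjoint from each of its small translates. We prove this by counting prime factors, in the manner of Erd\H{o}s~\cite{Er55,Er60}.

\begin{lemma}\label{lem:disjoint}
Fix a positive integer $h$, and let $T=[a]\cdot[b]$. Then $|T\cap(T+h)|=o(|T|)$ as $a\to\infty$, uniformly for $b\ge a$.
\end{lemma}

\begin{proof}
Put $t=\log\log a$ and $z=a^{1/t}$, and let $\nu(N)$ be the number of primes $p\le z$ dividing $N$. By Mertens' theorem, $\sum_{p\le z}1/p=t-\log t+O(1)$, which is at most $t$ for large $a$. Call $N$ \emph{light} if $\nu(N)<4t/3$, and \emph{heavy} otherwise. As $\delta<0.1$, by~\eqref{eq:ford} it is enough to show that $T$ has $O(ab(\log a)^{-0.1})$ light elements, and that there are $O_h(ab(\log a)^{-0.1})$ integers $N\le ab$ with both $N$ and $N+h$ heavy.

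There are $O(ab/\log a)$ pairs $(u,v)\in[a]\times[b]$ with $\gcd(u,v)>\log a$. For every other pair, $\gcd(u,v)$ has $o(t)$ distinct prime factors, so if $uv$ is light, then $\nu(u)+\nu(v)\le(4/3+o(1))t$. Every multiplicative function $f$ with $0\le f\le1$ satisfies
\[\sum_{N\le x}f(N)\ll x\exp\Bigl(-\sum_{p\le x}\frac{1-f(p)}p\Bigr);\]
this is a standard consequence of~\cite[Theorem~01]{HT}. The number of remaining pairs with $uv$ light is therefore at most
\[(3/2)^{(4/3+o(1))t}\sum_{u\le a}(2/3)^{\nu(u)}\sum_{v\le b}(2/3)^{\nu(v)}\le ab(\log a)^{\frac43\log\frac32-\frac23+o(1)}.\]
Since $\frac43\log\frac32-\frac23=-0.126\ldots$, the first bound follows.

Next, let $s=\lfloor8t/3\rfloor-h$ and $r=\lfloor2t/3\rfloor$. If $N$ and $N+h$ are both heavy, then $\nu(N(N+h))\ge s$. So $N(N+h)$ has at least $\binom sr$ divisors $d$ that are products of $r$ distinct primes up to $z$. Each such $d$ is at most $a$, and so it divides $N(N+h)$ for at most $2^r\cdot2ab/d$ integers $N\le ab$. The sum of $1/d$ over all such $d$ is at most $t^r/r!$. Hence the number of $N$ in question is at most
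\[\frac{2ab\,(2t)^r}{s(s-1)\cdots(s-r+1)}=ab\exp\Bigl(-2t\int_1^{4/3}\log x\,dx+O_h(1)\Bigr).\]
As $2\int_1^{4/3}\log x\,dx=0.1004\ldots$, the second bound follows too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $m$ be large in terms of $\lambda$. Then $\lambda\rho(m)<c_0$, so Lemma~\ref{lem:main} gives a copy of $K_{a,b}$ in $G$ with $a\le b$ and $ab\ge c_0m$. By~\eqref{eq:ford},
\[\left(\frac{\log(m+3)}{\log(a+3)}\right)^{\delta}\le\frac{\rho(a)}{\rho(m)}\ll\frac{|\M(G)|}{m\rho(m)}\le\lambda.\]
Thus $a\ge m^{1/C}$ for some $C$ depending only on $\lambda$.

Apply Lemma~\ref{lem:shift} with $\ell$ a large constant depending only on $\lambda$, and suppose that alternative (2) holds. Let $T=[\lfloor a/2\rfloor]\cdot[\lfloor b/2\rfloor]$. Then $\M(G)$ contains all but $O_\ell(b)=o(|T|)$ elements of the union of the sets $T+\sigma j$ for $0\le j\le\ell$. By Lemma~\ref{lem:disjoint} and~\eqref{eq:ford},
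\[|\M(G)|\ge(\ell+1-o(1))|T|\gg\ell ab\rho(a)\gg\ell m\rho(m).\]
This is a contradiction if $\ell$ is large enough. So alternative (1) holds, and we are done after increasing $C$ to at least $36\ell^3$.

Conversely, suppose that $G$ is $C$-close to $K_{a,b}$, where $m^{1/C}\le a\le b$. Then $ab\le m+C$, and every element of $\M(G)$ is within $C$ of an element of $\M(K_{a,b})$. Hence~\eqref{eq:ford} gives $|\M(G)|\ll_C m\rho(m^{1/C})\ll_C m\rho(m)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Two problems remain. The first is the exact form of Conjecture~\ref{conj}, which for large $n$ our results reduce to a question in number theory. Let $G$ be a counterexample with $n$ large. By Theorem~\ref{thm:ext}, there is an absolute constant $C$ such that $G$ is $C$-close to some $K_{a,b}$ with $a,b\ge n^{2/C}$. Suppose that the two graphs differ on at least one pair. By taking or omitting that pair, and otherwise using only vertices that lie in no such pair, we see that $\M(G)$ contains $uv$ and $uv+\sigma$ for a fixed sign $\sigma$ and all $2\le u\le a-2C$ and $2\le v\le b-2C$. Lemma~\ref{lem:disjoint} then gives $|\M(G)|\ge(2-o(1))|[a]\cdot[b]|$. Consequently, Conjecture~\ref{conj} would hold for large $n$, even for triangle-free graphs, if
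\begin{align*}
\bigl|[a]\cdot[b]\bigr|&\ge\bigl|[n]\cdot[n]\bigr|&&\text{whenever }ab=n^2,\text{ and}\\
\bigl|[a]\cdot[b]\bigr|&\ge0.51\,\bigl|[n]\cdot[n]\bigr|&&\text{whenever }|ab-n^2|\le C.
\end{align*}
The first inequality is itself a special case of the conjecture. We have not proved either of them, and~\eqref{eq:ford} yields them only up to constant factors.

The second problem concerns Theorem~\ref{thm:stab}. We have seen that the best possible exponent of $\log m$ in that theorem lies between $\delta$ and $3$. We suspect that the lower value is the truth, so that a triangle-free graph with $m$ edges and $o(m)$ sizes is always $(\log m)^{\delta+o(1)}$-close to a complete bipartite graph.

\end{document}
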